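# The number of rogue waves in a complex KdV multiplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how rational rogue waves of the complex Korteweg–de Vries (KdV) equation split, at every order $n$. When the real parts of the parameters grow and the imaginary parts are fixed, the wave resolves, uniformly in the plane, into rogue waves joined by $\lceil n/2\rceil$ ridges. The orders of the components obey an exact sum rule, and a complete splitting always produces $j(j+1)/2$ fundamental rogue waves, where $j=\lfloor n/2\rfloor$. A single inequality decides whether such a multiplet is nonsingular. These results rest on a counting law for Adler–Moser polynomials: the number of real pole collisions does not depend on the parameters.

## I. Introduction

Rogue waves in water and in optical fibres are commonly modelled by rational solutions of integrable equations. For the nonlinear Schrödinger (NLS) equation, a wave of order $n$ can separate into $n(n+1)/2$ Peregrine waves [1]. For large parameters the pattern follows the complex roots of Yablonskii–Vorob'ev or Adler–Moser polynomials [2], and multiple roots produce clusters of lower order [3]. The number of components is therefore the degree of a polynomial.

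The decaying rational solutions of the KdV equation have long been known [4,5], and the real ones are singular. Ankiewicz, Bokaeeyan and Akhmediev [6] obtained nonsingular complex ones from the real modified KdV (mKdV) equation by a Miura transformation. This works at any order, but it ties the imaginary parts of all the parameters to one scale. Crabb and Akhmediev [7] introduced a free complex parameter, displayed multi-peak solutions of orders three and four, and left the classification of the splittings open. For the mKdV equation, Xing *et al.* [8] observed that the rational solutions do not separate into first-order ones.

Here we find the splitting law for all orders. The components sit at the points of the real $(x,t)$ plane where poles of an associated real solution collide. Counting them is a problem about real solutions of polynomial equations, whose number would normally vary with the parameters. We prove that it does not (Theorem 1). The closest earlier result that we know is Roffelsen's count of the real roots of the Yablonskii–Vorob'ev polynomials [9], which is a one-variable special case.

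We then describe every splitting with fixed imaginary parts (Theorem 2), construct nonsingular, completely split multiplets of every order (Theorem 3), and locate their peaks on the ridges (Theorem 4). We also show that the splitting mechanism of [7] ends in singular solutions once $n\ge5$.

## II. The $n$-th order rational solution and its poles

We consider
$$u_t-6uu_x+u_{xxx}=0,\tag{1}$$
with $x,t$ real and $u$ complex. A constant background can be added by a Galilean transformation.

Give the variable $s_k$ weight $2k-1$, and write
$$\epsilon\cdot s=(\epsilon s_1,\epsilon^3s_2,\dots),\qquad \|s\|=\max_k|s_k|^{1/(2k-1)},\qquad T_m=\tfrac12m(m+1).$$
Here $\mathbb R^d$ denotes the real span of the first $d$ unit vectors $\mathbf e_1,\dots,\mathbf e_d$, and a prime denotes $\partial_1=\partial/\partial s_1$. The Adler–Moser polynomials are the Wronskians in $s_1$
$$\theta_n=W(h_1,h_3,\dots,h_{2n-1}),\qquad \sum_jh_j\lambda^j=\exp\sum_k(-4)^{k-1}s_k\lambda^{2k-1},$$
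with $\theta_0=\theta_{-1}=1$. The first few are
$$\theta_1=s_1,\qquad 3\theta_2=s_1^3+12s_2,\qquad 45\theta_3=s_1^6+60s_1^3s_2-720s_2^2+720s_1s_3 .$$
The polynomial $\theta_n$ involves only $s_1,\dots,s_n$, is homogeneous of weight $T_n$, and contains $s_1^{T_n}$ with a positive coefficient. For any $a\in\mathbb C^n$, the function $-2\partial_x^2\log\theta_n(x+a_1,t+a_2,a_3,\dots,a_n)$ solves (1).

We use two classical results.

**(A)** [5] The ratios $\theta_{n\pm1}/\theta_n$ solve $\phi''=-2(\log\theta_n)''\phi$, and
$$\theta_n'\theta_{n-2}-\theta_n\theta_{n-2}'=\theta_{n-1}^2.\tag{2}$$

**(B)** [10] The nonzero polynomial solutions of the bilinear KdV hierarchy are exactly the polynomials $c\,\theta_m(s+a)$ with $c\ne0$.

We call these *tau polynomials* of *order* $m$. Their orders will always be bounded, and their limits are taken coefficientwise. Since the bilinear equations are closed conditions, a nonzero limit of tau polynomials is a tau polynomial.

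Only $h_{2n-1}$ in the Wronskian depends on $s_n$, and $W(h_1,\dots,h_{2n-3},1)=(-1)^{n-1}\theta_{n-2}$. Hence
$$\theta_n(s+g\mathbf e_n)=\theta_n(s)+4^{n-1}g\,\theta_{n-2}(s).\tag{3}$$
The polynomial $K_n$ of [7] is a multiple of $\theta_n(z,t,0,\dots)$. The superposition $K_n-gK_{n-2}$ conjectured there is thus already contained in the Adler–Moser family.

The lowest-weight part of $\tau(P+s)$ is a limit of rescaled tau polynomials, so by (B)
$$\epsilon^{-T_m}\tau(P+\epsilon\cdot s)\to c\,\theta_m(s)\qquad(\epsilon\to0)\tag{4}$$
for some $m$ and some $c\neq0$. This local form is standard [11]. We call $m=m(\tau,P)$ the *type* of $\tau$ at $P$, and $c$ the *leading coefficient*. The multiplicity of the root in $s_1$ is $T_m$, so the type is upper semicontinuous in $(\tau,P)$ and never exceeds the order.

**Lemma 1.**

(a) $\theta_m$ depends on each of $s_1,\dots,s_m$.

(b) If $Q\ne0$ and $Q_j=0$ for $j>k$, then every $\theta_\mu$ has type less than $k$ at $Q$.

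(c) If $\theta_{n-1}$ has type $\mu\ge1$ at a point, the types of $(\theta_{n-2},\theta_n)$ there are $(\mu-1,\mu+1)$, $(\mu+1,\mu-1)$ or $(\mu-1,\mu-1)$. The product $c_nc_{n-2}$ of their leading coefficients is $c_{n-1}^2$ in the first case and $-c_{n-1}^2$ in the second. If $\mu=0$, the types are $(0,1)$, $(1,0)$ or $(0,0)$.

*Proof.* (a) Use induction. Equation (3) gives dependence on $s_m$ and on $s_1,\dots,s_{m-2}$. Equation (2) gives dependence on $s_{m-1}$.

(b) We may assume $Q_k\ne0$. Euler's identity reads
$$\sum_j(2j-1)(Q_j+s_j)\,\partial_j\theta_\mu(Q+s)=T_\mu\theta_\mu(Q+s).$$
If the type were $m\ge k$, the lowest-weight part of the left side would be $(2k-1)Q_kc\,\partial_k\theta_m$. This is nonzero by (a) and has weight below $T_m$, a contradiction.

(c) The differential equation in (A) has exponents $\mu+1$ and $-\mu$ at the point. Each neighbouring type is therefore $\mu\pm1$, or is $0$ or $1$ when $\mu=0$. By (2) they cannot both be $\mu+1$. The lowest-weight part of (2) gives the relations between the coefficients. ∎

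For $k=2$, part (b) is the known simplicity of the Yablonskii–Vorob'ev roots [12]. It also shows that $c$ and $a_1,\dots,a_m$ in (B) are unique, so they are real when $\tau$ is real.

**Lemma 2.** Let $\tau_\nu\to\tau$ be real tau polynomials, and let $\tau$ have type $\ell\geq1$ at a real point $P$. There is a neighbourhood $U$ of $0$ in $\mathbb R^\ell$ such that, for large $\nu$, $\tau_\nu$ has exactly one point of type at least $\ell$ in $P+U$. This point has type $\ell$ and tends to $P$.

*Proof.* Take $P=0$ and $c=1$. By Lemma 1(a), for each $k\le\ell$ there is a real constant-coefficient differential operator $D_k$ of weight $T_\ell-(2k-1)$ with
$$D_k\theta_\ell=s_k+(\text{a polynomial in }s_1,\dots,s_{k-1}).$$
The Jacobian of $(D_1\tau,\dots,D_\ell\tau)$ on $\mathbb R^\ell$ at $0$ is triangular with unit diagonal. So the equations $D_k\tau_\nu=0$ have a unique solution $a_\nu$ near $0$, and $a_\nu\to0$. Every point of type at least $\ell$ solves these equations. By semicontinuity, the type at $a_\nu$ is at most $\ell$.

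Suppose it is smaller along a subsequence. Let $f_{\nu,w}$ be the part of $\tau_\nu(a_\nu+s)$ of weight $w$. With any norm on coefficients, put
$$\epsilon_\nu=\max_{w<T_\ell}|f_{\nu,w}|^{1/(T_\ell-w)} .$$
Then $0<\epsilon_\nu\to0$. A subsequence of $\epsilon_\nu^{-T_\ell}\tau_\nu(a_\nu+\epsilon_\nu\cdot s)$ converges to $\theta_\ell$ plus nonzero terms of lower weight. By (B) the limit is $\theta_\ell(s+a)$ with $0\ne a\in\mathbb C^\ell$. But $D_k\theta_\ell(a)=0$ for every $k$, which forces $a=0$. ∎

## III. The number of real pole collisions

Put
$$N_d(m)=\binom{\lfloor(m+d)/2\rfloor}{d}.$$
This vanishes exactly when $m<d$. Also $N_d(d)=1$, and Pascal's rule gives
$$N_d(m+1)-N_d(m-1)=N_{d-1}(m).\tag{5}$$

**Theorem 1.** Let $\tau$ be any real tau polynomial of order $n$, and let $d\ge1$. Only finitely many points of $\mathbb R^d$ have type at least $d$, and
$$\sum_{P\in\mathbb R^d}N_d\big(m(\tau,P)\big)=N_d(n).\tag{6}$$

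*Proof.* The claim is trivial for $n<d$. We use induction on $d$ and, for fixed $d$, pass from $n-2$ to $n$. Write $\tau=\theta_n(s+r)$ with $r$ real, and let $m_k(P)$ be the type of $\theta_k$ at $P\in r+\mathbb R^d$. By (5), once finiteness is known it suffices to prove
$$\sum_P\big[N_d(m_n(P))-N_d(m_{n-2}(P))\big]=N_{d-1}(n-1).\tag{7}$$

For $d=1$, the function $\theta_n/\theta_{n-2}$ of $s_1$ increases between its poles by (2), and it tends to $\pm\infty$ at $\pm\infty$. So it has one more distinct real zero than it has distinct real poles. By Lemma 1(c), the summand in (7) is $1$ at a zero, $-1$ at a pole and $0$ elsewhere. This proves (7).

Now let $d\ge2$ and $\ell=d-1$. Let $Z_\mu^\pm$ be the set of points of $\mathbb R^d$ with $s_d=\pm1$ at which $\theta_\mu$ has type at least $\ell$. By Lemma 1(b) that type is exactly $\ell$. By induction, each of the two sets has $N_\ell(\mu)$ points.

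*Step 1: local structure.* Let a real tau polynomial have type $\mu$ at $P$. Suppose that points $P_\nu\ne P$ of type at least $\ell$ tend to $P$ in $P+\mathbb R^d$. Rescale by $\epsilon=\|P_\nu-P\|$ in (4). Every limit point $Q$ has norm one, and $\theta_\mu$ has type at least $\ell$ there. Lemma 1(b) gives $Q_d\ne0$. Hence $\|P_\nu-P\|$ is bounded by a constant times $|(P_\nu-P)_d|^{1/(2d-1)}$.

We may now rescale by the last coordinate and apply Lemma 2. The points of type at least $\ell$ near $P$ on the level $s_d=P_d\pm\epsilon^{2d-1}$ are
$$P+\epsilon\cdot(Q+o(1)),\qquad\text{one for each }Q\in Z_\mu^\pm,\tag{8}$$
and all of them have type $\ell$.

The same argument applies at infinity, because $L^{-T_k}\theta_k(r+L\cdot s)\to\theta_k(s)$ as $L\to\infty$. There the points for $\theta_k$ are $r+L\cdot(Q+o(1))$ with $Q\in Z_k^\pm$. Thus the closed set of points of type at least $d$ is discrete and bounded, hence finite.

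*Step 2: a sign.* Define the rational functions
$$F_k=\frac{\partial_1^{T_{\ell-1}}\theta_k}{\partial_1^{T_{\ell-1}}\theta_{k-2}},$$
which are homogeneous of weight $2k-1$. At $Q\in Z_\mu^\pm$, both $\theta_{\mu-1}$ and $\theta_{\mu+1}$ have type $\ell-1$, by Lemma 1(b,c). So $\Phi=F_{\mu+1}(Q)$ is finite and nonzero. We claim that
$$\operatorname{sgn}F_{\mu+1}(Q)=\pm1\qquad(Q\in Z_\mu^\pm).\tag{9}$$

By (3), $\tilde\theta=\theta_{\mu+1}-\Phi\theta_{\mu-1}$ is a translate of $\theta_{\mu+1}$ in $s_{\mu+1}$. This translation leaves $\theta_\mu$ and $\theta_{\mu-1}$ unchanged, so Lemma 1(c) applies to the new triple. The type of $\tilde\theta$ at $Q$ exceeds $\ell-1$. It is therefore $\ell+1$, and the ratio $\kappa$ of the leading coefficients of $\tilde\theta$ and $\theta_{\mu-1}$ is positive.

Let $\rho\downarrow1$ and put $\epsilon^{2d-1}=\rho^{2d-1}-1$. The polynomial $\theta_\mu$ has type $\ell$ at $\rho\cdot Q$, and $Z_\ell^\pm=\{\pm\mathbf e_d\}$. So (8) gives $\rho\cdot Q=Q+\epsilon\cdot(\pm\mathbf e_d+o(1))$. Homogeneity, (4) and (3) now yield
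$$(\rho^{2\mu+1}-1)\Phi=F_{\mu+1}(\rho\cdot Q)-\Phi\sim\kappa\,\epsilon^{2\ell+1}F_{\ell+1}(\pm\mathbf e_d)=\pm4^\ell\kappa\,\epsilon^{2\ell+1}.$$
This proves (9).

*Step 3: the count.* In $r+\mathbb R^d$, let $\Gamma$ be the set where $m_{n-1}\ge\ell$. Let $S$ be the finite set where one of $m_{n-2},m_{n-1},m_n$ is at least $d$. By Lemma 1(c), $S\subset\Gamma$, and $F_n$ is finite and nonzero on $\Gamma\setminus S$.

A level $s_d=\sigma$ that misses $S$ contains exactly $N_\ell(n-1)$ points of $\Gamma$, by induction, and they move continuously with $\sigma$, by Lemma 2. Let $I(\sigma)$ be the sum of $\operatorname{sgn}F_n$ over these points. It is locally constant, and Steps 1 and 2 give $I(\pm\infty)=\pm N_\ell(n-1)$.

Take $P\in S$ and put $\mu=m_{n-1}(P)$. On the branch (8), in the three cases of Lemma 1(c), $F_n$ is asymptotic to $c_n/c_{n-2}$ times
$$\epsilon^{2\mu+1}F_{\mu+1}(Q),\qquad \epsilon^{-2\mu-1}/F_{\mu+1}(Q),\qquad 1,$$
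respectively. By (9) and the signs in Lemma 1(c), $P$ contributes $2N_\ell(\mu)$, $-2N_\ell(\mu)$ or $0$ to the jump of $I$. By (5), this is twice the summand in (7) in each case. Formula (6) for $\ell$, applied on the level of $P$, shows that no branches enter from infinity. Adding the jumps proves (7). ∎

We call a point of $\mathbb R^2$ of type at least $2$ a *collision*, and we write
$$N(n)=N_2(n)=\tfrac12j(j+1),\qquad j=\lfloor n/2\rfloor .$$
When every collision has type $2$, that is, involves three poles, there are exactly $N(n)$ of them. For $n=2,\dots,7$ the numbers are $1,1,3,3,6,6$.

The count is also conserved locally.

**Lemma 3.** Let $\tau_\nu\to\tau$ be real tau polynomials, and let $\tau$ have type $m$ at $P\in\mathbb R^d$. For every sufficiently small neighbourhood $V$ of $P$ in $\mathbb R^d$ and all large $\nu$,
$$\sum_{P'\in V}N_d(m(\tau_\nu,P'))=N_d(m).$$

*Proof.* Take $P=0$ and use induction on $m$. By semicontinuity, the contributing points tend to $0$, and there are none if $m<d$. It suffices to prove the equality along a subsequence of any given subsequence.

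For $m\ge d$, Lemma 2 gives points $a_\nu\to0$ in $\mathbb R^m$ of type $m$. For any positive $\delta_\nu\to0$ we then have $\delta_\nu^{-T_m}\tau_\nu(a_\nu+\delta_\nu\cdot s)\to c\theta_m(s)$. Let $\hat a_\nu$ be the projection of $a_\nu$ to $\mathbb R^d$, and put $\epsilon_\nu=\|a_\nu-\hat a_\nu\|$.

Every contributing point $P_\nu$ satisfies $\|P_\nu-a_\nu\|\le C\epsilon_\nu$. Otherwise, rescaling by $\|P_\nu-a_\nu\|$ would give a nonzero point of $\mathbb R^d$ where $\theta_m$ has type at least $d$, contrary to Lemma 1(b).

If $\epsilon_\nu=0$, only $a_\nu$ contributes and we are done. Otherwise, along a subsequence,
$$\epsilon_\nu^{-T_m}\tau_\nu(\hat a_\nu+\epsilon_\nu\cdot s)\to c\,\theta_m(s+\rho),\qquad\rho\in\mathbb R^m\setminus\mathbb R^d .$$
By Lemma 1(b), all types of this limit on $\mathbb R^d$ are below $m$. The induction hypothesis at each of its points, together with Theorem 1, gives the total $N_d(m)$. ∎

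We will also need the order of the real roots of the Yablonskii–Vorob'ev polynomials, which are rescalings of $Y_n(x)=\theta_n(x,1,0,\dots)$. The interlacing of $Y_n$ with $Y_{n-2}$ is due to Clarkson [13]. For consecutive indices it is noted as unproved in [14].

**Corollary 1.** The real roots of $Y_n$ and $Y_{n-1}$ strictly alternate, and the largest belongs to the polynomial of odd index.

*Proof.* By Lemma 1(b,c) the roots are simple, and $Y_n$ shares none with $Y_{n-1}$ or $Y_{n-2}$. By (2), the zeros and poles of $Y_n/Y_{n-2}$ alternate, and the last is a zero. By (9) with $d=2$, this ratio is positive at every real root of $Y_{n-1}$. So $Y_n$ and $Y_{n-2}$ have equally many roots to the right of each such root. Since $Y_n$ has $\lceil n/2\rceil$ real roots, the claim follows by induction from $n=1$. ∎

## IV. Multi-peak solutions

Fix the imaginary parts $b\in\mathbb R^n$ of the parameters, with $y=b_1\ne0$. For a real tau polynomial $\tau$, put
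$$u[\tau](x,t)=-2\partial_x^2\log\tau\big((x,t,0,\dots)+ib\big).$$
We call $u[\tau]$ *nonsingular* if the argument of the logarithm has no zero for real $x,t$.

Let $\tau$ have order $n$. List the real roots of $\tau(x,t,0,\dots)$, repeating a root of type $m$ exactly $\lceil m/2\rceil$ times. Theorem 1 and Lemma 3 with $d=1$ give continuous trajectories $x_1(t)\le\dots\le x_{\lceil n/2\rceil}(t)$. Define the *ridges* and the *rogue part* by
$$R[\tau]=\sum_k\frac{2}{(x-x_k(t)+iy)^2},\qquad w[\tau]=u[\tau]-R[\tau].$$
For orders $0$ and $1$, the solution is nonsingular and $w=0$.

### The splitting law

**Theorem 2.** For every real tau polynomial $\tau$, $w[\tau]\to0$ as $|x|+|t|\to\infty$.

Every sequence $\tau_\nu$ of real tau polynomials of order $n\ge2$ has a subsequence with the following properties. There are centres $X_\nu^1,\dots,X_\nu^q\in\mathbb R^2$, whose mutual distances tend to infinity, and real tau polynomials $\tau^1,\dots,\tau^q$ of orders $m_1,\dots,m_q\ge2$, such that:

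(i) $N(m_1)+\dots+N(m_q)=N(n)$.

(ii) $u[\tau_\nu](X_\nu^k+\cdot)\to u[\tau^k]$ locally uniformly away from the singularities of the limit.

(iii) If every $u[\tau^k]$ is nonsingular, then for large $\nu$ the $u[\tau_\nu]$ are nonsingular and uniformly bounded, and
$$\sup_{X\in\mathbb R^2}\Big|u[\tau_\nu](X)-R[\tau_\nu](X)-\sum_{k=1}^qw[\tau^k](X-X_\nu^k)\Big|\to0.\tag{10}$$

In particular, every splitting into fundamental (second-order) rogue waves has exactly $N(n)$ components.

*Proof.* For any points $X_\nu\in\mathbb R^2$, normalise $\tau_\nu(X_\nu+s)$ to have unit coefficient norm. A subsequence converges to a real tau polynomial $\tau^*$, which we call a local limit. If $\tau^*(ib)\ne0$, then
$$u[\tau_\nu](X_\nu)\to u[\tau^*](0),\qquad w[\tau_\nu](X_\nu)\to w[\tau^*](0).\tag{11}$$
For $w$ we have used Lemma 3 with $d=1$: the real roots converge with their weights, except for those that escape to infinity, whose terms in $R$ vanish in the limit.

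Each $\tau_\nu$ has between $1$ and $N(n)$ collisions. Pass to a subsequence on which their number is constant and each pairwise distance is bounded or tends to infinity. This divides the collisions into $q$ groups. Choose one collision $X_\nu^k$ from each group, and let $\tau^k$ be its local limit. This gives (ii).

By Lemma 3 and Theorem 1, the total weight of the $k$-th group is $N(m_k)$. Hence $m_k\ge2$, and adding the weights gives (i).

If $X_\nu$ recedes from all the centres, its local limit has no collision, by Lemma 3. By Theorem 1 that limit has order at most $1$, so (11) gives $w[\tau_\nu](X_\nu)\to0$. For a constant sequence $\tau_\nu$, this proves the decay of $w$.

Suppose that an assertion in (iii) fails along points $X_\nu$. On a subsequence, either $X_\nu$ recedes from all the centres or $X_\nu-X_\nu^k$ converges for one $k$. In both cases the local limit is nonsingular. Then (11) and the decay of the $w[\tau^k]$ contradict the failure. ∎

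### Nonsingular multiplets of every order

Call $r\in\mathbb R^n$ *simple* if every collision of $\theta_n(s+r)$ has type $2$. The simple vectors form an open set, by Lemma 3 and Theorem 1. They are dense, because Theorem 1 with $d=3$ leaves at most $N_3(n)$ exceptional values of $r_3$ for each choice of the other coordinates. By Lemma 1(b), $r=\mathbf e_3$ is simple for every $n$.

**Theorem 3.** Let $n\ge2$, let $r$ be simple, and let $(\xi_k,\eta_k)$ be the $N(n)$ collisions of $\theta_n(s+r)$. Put $\tau_L=\theta_n(s+L\cdot r)$. If
$$y\,(12b_2-y^3)>0,\tag{12}$$
then $u[\tau_L]$ is nonsingular and bounded for all large $L$, whatever the values of $b_3,\dots,b_n$. Uniformly in the plane, as $L\to\infty$,
$$u[\tau_L]=R[\tau_L]+\sum_{k=1}^{N(n)}w[\theta_2](x-L\xi_k,\,t-L^3\eta_k)+o(1).$$
If $y(12b_2-y^3)<0$, then $u[\tau_L]$ is singular for all large $L$.

*Proof.* By homogeneity, the collisions of $\tau_L$ are $(L\xi_k,L^3\eta_k)$. By (4), each has local limit proportional to $\theta_2$. The imaginary part of $(x+iy)^3+12(t+ib_2)$ is
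$$3yx^2+12b_2-y^3 .$$
Under (12) it never vanishes, and Theorem 2 applies. Under the reverse inequality it has a simple real root in $x$, and the real part then determines $t$. This zero has nonzero Jacobian in $(x,t)$, so it persists for large $L$. ∎

Condition (12) is the second-order regularity condition of [7], with $b_2=-t_0$. Theorem 3 shows that it governs these multiplets at every order. An explicit example is
$$u=-2\partial_x^2\log\theta_n\big(x+\tfrac i2,\;t+\tfrac i{24},\;g,\;0,\dots,0\big),\qquad g>0\text{ large}.\tag{13}$$
As $g\to\infty$, it consists of $\lceil n/2\rceil$ ridges of amplitude $8$ and exactly $N(n)$ rogue waves of central amplitude $24$.

### Arrangement of the peaks

For simple $r$ the trajectories are disjoint, so each peak belongs to one ridge. Number the ridges from left to right.

**Theorem 4.** For simple $r$, any $p$ adjacent ridges carry at least $p(p-1)/2$ peaks if $n$ is odd, and at least $p(p+1)/2$ if $n$ is even. In the family (13), the $k$-th ridge carries exactly $k-1$ peaks if $n$ is odd, and exactly $k$ if $n$ is even.

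*Proof.* The counts are locally constant in $r$, so we may assume that $r$ is simple for all orders up to $n$. Write $x_k^n$ for the trajectories of $\theta_n(s+r)$. Let $\alpha_k^n,\beta_k^n,\gamma_k^n$ be the numbers of collisions of $\theta_{n-1},\theta_n,\theta_{n+1}$ that lie on $x_k^n$.

Step 3 of Theorem 1, with $d=2$, can be applied to the single trajectory $x_h^{n-2}$. It gives
$$\gamma_h^{n-2}=\alpha_h^{n-2}+1 .$$

Next consider the number of real roots of $\theta_{n-1}$ to the right of $x_k^n(t)$. Near a collision at time $t_*$, (4) shows that the real root of the colliding polynomial is displaced by $-(12(t-t_*))^{1/3}$ to leading order. A simple root is displaced only by $O(t-t_*)$. So this number rises by one at each collision of $\theta_n$ on $x_k^n$, and falls by one at each collision of $\theta_{n-1}$ on $x_k^n$.

As $t\to+\infty$ the roots are ordered as in Corollary 1, and as $t\to-\infty$ they are in the mirror order. The net change is therefore $1$ for even $n$ and $0$ for odd $n$. Hence $\beta_k^n=\alpha_k^n+1$ for even $n$, and $\beta_k^n=\alpha_k^n$ for odd $n$.

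By (2), $x_h^n\le x_h^{n-2}\le x_{h+1}^n$. A collision of $\theta_{n-1}$ on $x_h^{n-2}$ therefore lies on $x_h^n$ or on $x_{h+1}^n$. Thus
$$\sum_{k=a}^{a+p-1}\alpha_k^n\ \ge\ \sum_{h=a}^{a+p-2}\big(\alpha_h^{n-2}+1\big),$$
and by induction the left side is at least $p(p-1)/2$. This proves the bounds.

At such a collision, a zero and a pole of the increasing function $\theta_n/\theta_{n-2}$ of $x$ cancel. The zero is $x_{h+1}^n$ exactly when the resulting value, $\theta_n'/\theta_{n-2}'$, is positive. For $r=\mathbf e_3$ this always holds, by (9) with $d=3$. So $\alpha_1^n=0$ and $\alpha_{h+1}^n=\alpha_h^{n-2}+1$, which gives $\alpha_k^n=k-1$. ∎

### The family $K_n-gK_{n-2}$

**Corollary 2.** Let $n\ge3$. In $\theta_n(x+iy,t+ib_2,0,\dots,0,g)$, fix $y\ne0$, $b_2$ and $\operatorname{Im}g$, and let $|\operatorname{Re}g|\to\infty$. The solution splits into a core of order $n-2$ at the origin and exactly $\lfloor n/2\rfloor$ second-order components. For $n\ge5$ it is singular whenever $|\operatorname{Re}g|$ is large enough.

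*Proof.* By (3), the type at the origin is $n-2$, and the local limit there is $\theta_{n-2}$. Elsewhere in the plane $\theta_{n-1}$ has type at most $1$, by Lemma 1(b), so all other collisions have type $2$. Their number is $N(n)-N(n-2)=\lfloor n/2\rfloor$.

Let $m=n-2\ge3$ and $z=x+iy$. By homogeneity and the simplicity of the roots of $Y_m$, the core polynomial is a product of distinct factors $z^3-\zeta(t+ib_2)$ with $\zeta\neq0$, and possibly a factor $z$. No two factors vanish together, since $z\ne0$.

If all the $\zeta$ were real, at least a third of the roots of $Y_m$ would be real. For $m\ge4$ this is impossible, because $T_m>3\lceil m/2\rceil$. For a nonreal $\zeta$, the function $\operatorname{Im}(z^3/\zeta)-b_2$ is a real cubic in $x$, so it changes sign.

For $m=3$, the two values of $\zeta$ are real and of opposite signs. For one of them, $3yx^2-y^3-\zeta b_2$ changes sign.

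In each case the real part of the equation determines $t$, and we obtain an isolated zero of local degree $\pm1$. It persists for large $|\operatorname{Re}g|$. ∎

For $n=4$ the core is itself fundamental, so there are three components, in agreement with the three peaks shown in [7].

### The real mKdV equation

Take $b_k=1/[2(2k-1)4^{k-1}]$, so that $y=\frac12$ and $b_2=\frac1{24}$. At spectral parameter $\lambda=-i$, the shift in Sato's formula for the wave function $\psi$ [11] takes $ib$ to $-ib$. Hence $\psi_x/\psi=-iv$, where
$$v=1+2\operatorname{Im}\partial_x\log\tau\big((x,t,0,\dots)+ib\big)$$
is real. The Lax pair then gives $v_t+6(v^2-1)v_x+v_{xxx}=0$, the focusing mKdV equation in a moving frame.

Condition (12) holds, and the proof of Theorem 2 applies unchanged to the first logarithmic derivative. So for simple $r$ and large $L$, the $n$-th order mKdV solution splits into exactly $N(n)$ second-order waves of central height $5$. The unit of splitting is therefore the second-order wave, which accounts for the observation in [8].

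## V. Conclusion

The number of real pole collisions of a rational KdV solution, counted with the weights $N(m)$, depends only on the order. Consequently every complete splitting of an $n$-th order rogue wave with fixed imaginary parameters has $\lfloor n/2\rfloor(\lfloor n/2\rfloor+1)/2$ components, and every partial splitting obeys the sum rule of Theorem 2. The family (13) realises the complete splitting at every order, without singularities and with a triangular arrangement of peaks.

The counting law is exact, while the statements about the wave field concern large separation. We have not given an explicit threshold for $L$, decided the case of equality in (12), or determined which of the arrangements allowed by Theorem 4 occur.
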